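\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,url}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sel}{\operatorname{sel}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\M}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Normal forms and finite rewriting systems\\ for cocompact lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every cocompact lattice in a Lie group with finitely many components is presented by finitely many rules $ab\to w$ whose irreducible words are unique normal forms, and which always terminate when applied at the rightmost possible place. This holds in every rank, and in particular for the unit group of any order in a division algebra over $\mathbb Q$. It follows that these groups have regular normal forms and are autostackable. The proof rests on a finite Markov partition for the reduction of periodic flats.
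\end{abstract}

\section{Introduction}

Let $\Lambda$ be an order in a finite-dimensional division algebra over $\mathbb Q$. Braun, Coulangeon, Nebe and Sch\"onnenbeck \cite{BCNS} showed how Vorono\"{\i}'s algorithm yields a presentation of $\Lambda^\times$, and how to write a given unit as a word in the generators. When $\Lambda$ is commutative, Dirichlet's theorem gives much more. Each unit has exactly one expression $\zeta\varepsilon_1^{e_1}\cdots\varepsilon_m^{e_m}$, these expressions are recognised by looking at neighbouring letters, and finitely many rules bring any product to this shape. The search for a non-commutative unit theorem is a main theme of Kleinert's survey \cite{Kle}.

We show that these three features persist for $\Lambda^\times$, and indeed for \emph{every cocompact lattice $\Gamma$ in a Lie group with finitely many components} (Theorem \ref{main} and Section \ref{ex}). Such a group has a finite generating set $S$ and finitely many rules
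\begin{equation}\label{rule}
ab\longrightarrow \rho(a,b),\qquad a,b\in S,
\end{equation}
with the following properties. \emph{Every element of $\Gamma$ is represented by exactly one word to which no rule applies. Starting from any word and always rewriting at the rightmost possible place, one reaches this normal form in finitely many steps.} For unit groups and for closed locally symmetric spaces of non-positive curvature, the normal forms are uniform quasi-geodesics.

The existence of a regular language of unique normal forms, closely related to Gromov's Markov property \cite{Gro}, is a basic requirement for computing in a group with finite automata; see \cite{Bod}. Autostackability, introduced by Brittenham, Hermiller and Holt \cite{BHH}, is a stronger requirement which also provides a solution of the word problem. Both are known for hyperbolic groups \cite{Can,Eps,BHH}, for polycyclic groups \cite{GS,BHH}, for extensions built from these \cite{BHJ}, and, by recent work of Gray and Linton \cite{GL}, for all compact $3$-manifold groups. These results cover cocompact lattices of rank one and their products. They do not apply to irreducible lattices of higher real rank, such as the units of the algebra of index $3$ in \cite[\S6.4]{BCNS}, for which we have found no regular normal form in the literature. M.~Kapovich asked whether irreducible lattices of higher rank are autostackable \cite[Question 4]{ICERM}. Our theorem answers this for all cocompact ones.

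The method is a continued fraction algorithm on the flag manifold. We reduce the conjugates of a regular element whose centraliser $T$ is a lattice in a maximal torus. As in Lagrange's theorem, the reduction always arrives in a fixed finite set, and the remaining element of $T$ is handled as in Dirichlet's theorem. Expanding codings of this sort go back to Bowen and Series \cite{BS}. For cocompact lattices acting on flag manifolds they were studied by Kapovich, Kim and Lee \cite{KKL}; see also \cite{NW} for buildings. In higher rank two codes of the same flag can drift apart along a flat, so Cannon's argument for the finiteness of cone types \cite{Can} breaks down. We get around this by refining all codes at once and averaging neighbouring ones at every step. The drift remains, but it is shared by neighbours. The resulting covers are organised into a forest in the manner of Christ's dyadic cubes \cite{Chr}.

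Two limits should be stated. We prove termination for the rightmost strategy (or, by symmetry, the leftmost one), and not for every order of rewriting. Also, cocompactness is essential to the proof, so matrix algebras of size at least $2$ are not covered.

Section 2 collects the facts we need on rewriting and on symmetric spaces. Section 3 constructs the refinement. Section 4 derives from it a Markov partition of $\Gamma$ and the normal forms. The rules are defined, and shown to terminate, in Section 5. Section 6 gives the applications, and the last section explains how to find the normal form of a matrix directly.

\section{Preliminaries}

\subsection{Rewriting systems}

\begin{defn}\label{red}
Let $S$ be a finite subset of a group $\Gamma$. Suppose that some pairs $(a,b)\in S\times S$ are declared \emph{forbidden}, and that each forbidden pair is given a word $\rho(a,b)$ over $S$ with value $ab$. A word is \emph{normal} if no two consecutive letters form a forbidden pair. We call these data a \emph{reduction system} if
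\begin{enumerate}
\item every $\gamma\in\Gamma$ is the value of exactly one normal word $\NF(\gamma)$;
\item \emph{rightmost reduction}, which repeatedly applies (\ref{rule}) to the rightmost forbidden pair, terminates on every word.
\end{enumerate}
\end{defn}

In a reduction system any two words with the same value reduce to the same normal word. So the rules are confluent and present $\Gamma$ as a monoid. The normal words form a regular language which is closed under taking subwords. Inverting all letters and reversing all words gives a system for which leftmost reduction terminates.

\begin{lemma}\label{auto}
A group with a reduction system is autostackable.
\end{lemma}
\begin{proof}
By \cite[Theorem 5.3]{BHH}, a group is autostackable if and only if it has a synchronously regular, bounded, convergent prefix-rewriting system. Take the leftmost version of the reduction system, and consider the prefix rules $wab\to w\rho(a,b)$, where $wa$ is normal and $(a,b)$ is forbidden. Each consists of a common prefix from a regular language followed by one of finitely many pairs of suffixes, so the system is synchronously regular and bounded. Applying these rules is exactly leftmost reduction, so it is convergent.
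\end{proof}

\begin{lemma}\label{poly}
A virtually polycyclic group $T$ has a reduction system in which $\rho(a,b)=\NF(ab)$. If $T$ is virtually abelian, one can arrange that the length of $\NF(\tau)$ is bounded linearly by the word length of $\tau$.
\end{lemma}
\begin{proof}
This is the classical collection process \cite{Sim,GS}. Choose a normal poly-$\mathbb Z$ subgroup of finite index, free abelian if possible, with polycyclic sequence $\tau_1,\dots,\tau_m$. The letters are the $\tau_i^{\pm1}$ and representatives $u$ of the non-trivial cosets. The normal words are $u\tau_1^{e_1}\cdots\tau_m^{e_m}$, where $u$ may be absent. Every rule decreases a wreath product ordering of words.
\end{proof}

\subsection{Forms and flags}

Let $\g\ne0$ be a real semisimple Lie algebra without compact factors. Put $G=\Aut(\g)$, with identity component $G^0$, and let $(X,d)$ be its symmetric space. Fix $o\in X$, with Cartan decomposition $\g=\mathfrak k\oplus\mathfrak p$, a maximal abelian subspace $\mathfrak a\subset\mathfrak p$, and a system of positive roots. Write $\mathfrak n$ and $\mathfrak n^-$ for the sums of the positive and of the negative root spaces.

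Let $H\in\mathfrak a$ be the element on which all simple roots take the value $1$. Modulo $G^0$, every automorphism preserves $\mathfrak a$ and permutes the simple roots. Hence $GH=G^0H$. The \emph{flag manifold} $Y$ is the set of minimal parabolic subalgebras of $\g$; it is compact and connected. For $\omega\in GH$, let $\pi(\omega)\in Y$ be the sum of the eigenspaces of $\operatorname{ad}\omega$ with non-negative eigenvalue. Put $\xi=\pi(H)$, so that $\pi^{-1}(\xi)=H+\mathfrak n$.

Let $\|\cdot\|_o$ be the Euclidean norm on $\g$ given by the Killing form and the Cartan involution at $o$. Let $d_o$ be a Riemannian distance on $Y$ invariant under the stabiliser of $o$. Transporting these by $G$, we attach to each $p\in X$ a norm $\|\cdot\|_p$ on $\g$ and a distance $d_p$ on $Y$. We write $\|H\|=\|H\|_o$. After rescaling $d$, we have
\begin{equation}\label{dist}
\|\cdot\|_p\le e^{d(p,q)}\|\cdot\|_q,\qquad d_p\le e^{d(p,q)}d_q\qquad(p,q\in X).
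\end{equation}

Any pair $(p,x)\in X\times Y$ equals $(go,g\xi)$ for some $g\in G^0$. The point
\[F_t(p,x)=g\exp(tH)\,o\]
does not depend on the choice of $g$. It runs along the geodesic ray from $p$ towards $x$. The map $F_t$ is $G$-equivariant, and $F_{s+t}(p,x)=F_s(F_t(p,x),x)$.

\begin{lemma}\label{geo}
There are $r_0>0$ and $\kappa\ge1$ such that the following hold for all $t\ge0$.
\begin{enumerate}
\item[(a)] $d(F_t(p,x),F_t(p',x))\le d(p,p')$.
\item[(b)] Let $q=F_t(p,x)$ and $W=\{x':d_q(x,x')\le r_0\}$. Then $d_p\le\kappa e^{-t}d_q$ on $W$, and $d(F_t(p,x'),q)\le\kappa$ for all $x'\in W$.
\item[(c)] For $\omega\in GH$ we have $\|\omega\|_p\ge\|H\|$ and $\|\omega\|_{F_t(p,\pi(\omega))}\le\|H\|+e^{-t}\|\omega\|_p$. The function $p\mapsto\|\omega\|_p^2$ is convex along geodesics.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The two rays are asymptotic. Their distance is convex and bounded, hence non-increasing.

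(b) We may assume that $q=o$, $x=\xi$ and $p=\exp(-tH)o$. The chart $Z\mapsto\exp(Z)\xi$ is bi-Lipschitz on the closed unit ball of $\mathfrak n^-$, and the image of this ball contains $W$ if $r_0$ is small. In the chart, $\exp(tH)$ is a linear map of norm at most $e^{-t}$. This gives the first claim. Now let $x'=v\xi$ with $v=\exp Z$ and $\|Z\|_o\le1$. Then $F_t(vp,x')=vo$, so (a) gives
\[d(F_t(p,x'),o)\le d(p,vp)+d(vo,o).\]
Both terms are bounded, because $v$ and $\exp(tH)v\exp(-tH)$ lie in the exponential of the unit ball.

(c) We may assume that $p=o$ and $\omega=H+Z$ with $Z\in\mathfrak n$. Then $Z$ is orthogonal to $H$, and $\exp(-tH)$ fixes $H$ and has norm at most $e^{-t}$ on $\mathfrak n$. Both inequalities follow. Along a geodesic, $\|\omega\|_p^2$ is a sum of exponentials with non-negative coefficients.
\end{proof}

\subsection{A periodic flat}\label{setting}

From now until the end of Section 5, $\Gamma$ is a group with a homomorphism to $G$ whose \emph{kernel is virtually polycyclic} and whose \emph{image $\overline\Gamma$ is a cocompact lattice}. By Selberg's lemma we can fix a torsion-free subgroup $\Gamma_0\subset\overline\Gamma\cap G^0$ of finite index.

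We use two results of Mostow \cite[\S8]{Mos}. First, every orbit of $\Gamma_0$ in $Y$ is dense. Second, there is a maximal flat of $X$ on which its stabiliser in $\Gamma_0$ acts cocompactly. We choose $o$ and $\mathfrak a$ so that this flat is $\exp(\mathfrak a)o$, and we put $\Omega=\Gamma H\subset\g$.

\begin{lemma}\label{flat}
The set $\Omega$ is infinite and meets every bounded subset of $\g$ in a finite set. The stabilisers in $\Gamma$ of its elements are virtually polycyclic.
\end{lemma}
\begin{proof}
The set $\pi(\Omega)$ is dense in $Y$, so $\Omega$ is infinite. The stabiliser $G_H$ of $H$ has finite index in the stabiliser of the flat. Hence $\overline\Gamma\cap G_H$ is cocompact in $G_H$, and it is virtually abelian by Bieberbach's theorem. This proves the last assertion. The map $u\mapsto uH$ is a diffeomorphism from $\exp\mathfrak n$ onto $H+\mathfrak n$. By the Iwasawa decomposition, the set of $g\in G$ for which $\|gH\|_o$ is below a given bound is therefore compact modulo $G_H$, and so modulo $\overline\Gamma\cap G_H$. Since $\overline\Gamma$ is discrete, it meets this set in finitely many cosets of $\overline\Gamma\cap G_H$.
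\end{proof}

\begin{lemma}\label{D}
There is $D>0$ such that for all $q\in X$ and $x,y\in Y$, some $h\in\Gamma_0$ satisfies $d(ho,q)\le D$ and $d_q(hy,x)<r_0/2$.
\end{lemma}
\begin{proof}
Translating $(q,x)$ by $\Gamma_0$, we may keep $q$ in a fixed compact set. For each triple $(q,x,y)$ the second inequality has a solution $h$, by density of orbits. It is an open condition on the triple, so finitely many $h$ suffice.
\end{proof}

\section{Meshes}

\subsection{Nodes and types}

Put
\[E=2(D+\kappa+1),\qquad r=e^{-D}r_0/6,\qquad \delta=e^{-E}r/10.\]
Choose a finite set $Y_0\subset Y$ such that the open $d_o$-balls of radius $\delta$ about its points cover $Y$, and such that the map $\Gamma_0\times Y_0\to Y$, $(g,y)\mapsto gy$, is injective. A generic choice has the second property, because $G^0$ acts faithfully and analytically on $Y$ and $\Gamma_0$ is countable. Fix a cyclic permutation $y\mapsto y^+$ of $Y_0$.

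A \emph{node} is a pair $n=(g,y)\in\Gamma_0\times Y_0$. It has a \emph{position} $p(n)=go\in X$ and a \emph{centre} $x(n)=gy\in Y$. We write $d_n=d_{p(n)}$, and $B(n,\varepsilon)$ for the open $d_n$-ball of radius $\varepsilon$ about $x(n)$.

The group $\Gamma_0$ acts freely on nodes. Being torsion-free, it also acts freely on non-empty finite sets of nodes. We can therefore fix a $\Gamma_0$-equivariant rule $\sel$ which selects one element from each such set.

\begin{defn}
A \emph{mesh} is a finite set $\M$ of nodes such that
\begin{enumerate}
\item[(M1)] the balls $B(n,\delta)$, $n\in\M$, cover $Y$;
\item[(M2)] if $n,m\in\M$ and $B(n,r)$ meets $B(m,r)$, then $d(p(n),p(m))\le E$.
\end{enumerate}
The \emph{star} of $n\in\M$ is $\St(n)=\{m\in\M:x(m)\in B(n,r)\}$. The \emph{type} of $n$ is the $\Gamma_0$-orbit of the pair $(n,\St(n))$.
\end{defn}

For example, $\M_0=\{1\}\times Y_0$ is a mesh. By (M2), only finitely many types occur in all meshes together.

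For $x\in Y$, give each $n\in\M$ the weight $w_n(x)=\max(0,\delta-d_n(x,x(n)))$. Let $p_\M(x)\in X$ be the barycentre of the positions, that is, the unique minimum of $p\mapsto\sum_n w_n(x)\,d(p,p(n))^2$. It is continuous in $x$, and it lies in every closed ball that contains the positions of positive weight. So (M2) gives
\begin{equation}\label{near}
d(p(n),p_\M(x))\le E\qquad(n\in\M,\ x\in B(n,r)).
\end{equation}
If $x\in B(n,r/2)$ and $w_m(x)>0$, then $d_n(x,x(m))\le e^E\delta=r/10$, so $m\in\St(n)$. Thus \emph{the restriction of $p_\M$ to $B(n,r/2)$ is determined by $(n,\St(n))$}.

There are finitely many types, and distinct nodes have distinct centres. Hence we can choose $0<\eta<\delta$ such that, for every mesh $\M$ and every $n\in\M$,
\begin{align}
&d(p_\M(x),p_\M(x'))\le1&&\text{if }x,x'\in B(n,2\delta)\text{ and }d_n(x,x')\le\eta,\label{eta1}\\
&d_n(x(n),x(m))>2\eta&&\text{if }m\in\M\text{ and }m\ne n.\label{eta2}
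\end{align}
Finally, we fix $t$ so large that
\begin{equation}\label{t}
t\ge10E\qquad\text{and}\qquad 2r_0\kappa e^{2E-t}\le\eta .
\end{equation}

\subsection{Refinement}

Let $\M$ be a mesh. For $x\in Y$, put
\[q(x)=F_t(p_\M(x),x),\qquad W(x)=\{x'\in Y:d_{q(x)}(x,x')\le r_0\}.\]
We call $W(x)$ the \emph{window} at $x$. The next lemma is where the averaging is used: the bound in (a) does not involve $E$.

\begin{lemma}\label{window}
\begin{enumerate}
\item[(a)] If $x'\in W(x)$, then $d(q(x'),q(x))\le\kappa+1$.
\item[(b)] If $n\in\M$ and $W(x)$ meets $B(n,r)$, then $d_n\le\kappa e^{2E-t}d_{q(x)}$ on $W(x)$. In particular, $W(x)$ has $d_n$-diameter at most $\eta$.
\item[(c)] The windows $W(x(n))$, $n\in\M$, are pairwise disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $m\in\M$ with $x\in B(m,\delta)$. By Lemma \ref{geo}(b) and (\ref{near}), we have $d_m\le\kappa e^{E-t}d_{q(x)}$ on $W(x)$. So $W(x)$ has $d_m$-diameter at most $\eta$ and lies in $B(m,2\delta)$.

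For $x'\in W(x)$, (\ref{eta1}) now gives $d(p_\M(x),p_\M(x'))\le1$, and (a) follows from Lemma \ref{geo}(a),(b). In the situation of (b), the balls $B(n,r)$ and $B(m,r)$ meet, so $d_n\le e^Ed_m$. This proves (b). If $W(x(n))$ meets $W(x(m))$, then (b) applies to both windows and gives $d_n(x(n),x(m))\le2\eta$. Thus $m=n$ by (\ref{eta2}).
\end{proof}

Say that a node $m$ is \emph{linked} to $x\in Y$ if $d(p(m),q(x))\le D$ and $B(m,r)\subset W(x)$. By Lemma \ref{window}(a), a node $m$ that is linked to some point satisfies
\begin{equation}\label{link}
d(p(m),q(x'))\le E/2\qquad\text{for all }x'\in B(m,r).
\end{equation}
We use two kinds of linked nodes. The first kind makes the refinement cover $Y$. The second plants a piece of $\M_0$ at the centre of every old node, which will make all types recur.

\begin{itemize}
\item A node $m$ is \emph{ordinary} if $d(p(m),q(x))\le D$ for some $x\in B(m,\delta)$. It is then linked to $x$, since $e^D(r+\delta)<r_0$.
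\item Let $n=(g,y)\in\M$ and $q=q(x(n))$. Consider the nodes $(h,y^+)$ with $d(ho,q)\le D$ and $d_q(hy^+,x(n))<r_0/2$. They form a finite set, which is non-empty by Lemma \ref{D}. Let $n^+=(h,y^+)$ be the selected one. The \emph{patch} of $n$ consists of the nodes $(h,y')$ with $d_o(y',y^+)<2r$. They are linked to $x(n)$, since $r_0/2+3e^Dr=r_0$.
\end{itemize}

The \emph{refinement} $\M'$ of $\M$ consists of all the patches, together with the ordinary nodes whose centres lie in none of the balls $B(n^+,r)$, $n\in\M$. By Lemma \ref{window}(c), the nodes $n^+$ are distinct. We declare $n$ to be the \emph{parent} of $n^+$. The parent of any other $m\in\M'$ is
\[\sel\{n\in\M:x(m)\in B(n,\delta)\}.\]
The whole construction is $\Gamma_0$-equivariant.

\begin{prop}\label{refine}
\begin{enumerate}
\item[(a)] $\M'$ is a mesh, and $d(p_{\M'}(x),q(x))\le E$ for all $x\in Y$.
\item[(b)] If $m$ is a child of $n$, then $B(m,r)\subset B(n,2\delta)$, and $d_n\le e^{3E-t}d_m$ on $B(m,r)$.
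\item[(c)] If $n=(g,y)\in\M$, then $n^+$ has the same type as the node $(1,y^+)$ of $\M_0$.
\item[(d)] The pair $(n,\St(n))$ determines the children of $n$, their stars, and the restriction of $p_{\M'}$ to $B(n,\delta)$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The set $\M'$ is finite because $q(Y)$ is compact. Property (M2) follows from (\ref{link}). To check (M1), let $x\in Y$. Choose $g\in\Gamma_0$ with $d(go,q(x))\le D$, and then $y\in Y_0$ with $d_o(g^{-1}x,y)<\delta$. The node $m=(g,y)$ is ordinary and $x\in B(m,\delta)$. If $m\notin\M'$, then $x(m)\in B(n^+,r)$ for some $n^+=(h,y_1)$. By (\ref{link}) we have $d(p(m),p(n^+))\le E$, so $x\in B(n^+,r+e^E\delta)$. Choose $y'\in Y_0$ with $x\in B((h,y'),\delta)$. Then $d_o(y',y_1)<r+e^E\delta+\delta<2r$, so $(h,y')$ is in the patch of $n$. This proves (M1). The bound on $p_{\M'}$ also follows from (\ref{link}).

(b) We have $x(m)\in B(n,\delta)$; for $m=n^+$ this follows from Lemma \ref{window}(b). If $m$ is linked to $x$, then $W(x)$ contains $B(m,r)$ and meets $B(n,\delta)$. Both claims now follow from Lemma \ref{window}(b), as $\kappa e^D\le e^E$.

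(c) Write $n^+=(h,y^+)$, and let $m\in\M'$ have its centre in $B(n^+,r)\subset W(x(n))$. By the definition of $\M'$, the node $m$ lies in a patch. By Lemma \ref{window}(c), this is the patch of $n$. Hence $\St(n^+)=\{(h,y'):d_o(y',y^+)<r\}$, as required.

(d) Let $m$ be any node with $x(m)\in B(n,2\delta)$. We show that $(n,\St(n))$ determines whether $m\in\M'$, and if so, its parent. Any window $W(x)$ containing $x(m)$ has $x\in B(n,3\delta)$, by Lemma \ref{window}(b), and on this ball $q$ is determined by $(n,\St(n))$. So we can tell whether $m$ is ordinary.

Suppose next that $m$ is in the patch of some $n_1\in\M$, or that $x(m)\in B(n_1^+,r)$. Then $x(m)\in W(x(n_1))$, and so $x(n_1)\in B(n,3\delta)$. Every such $n_1$ belongs to $\St(n)$, and $n_1^+$ is determined by $n_1$ and $q(x(n_1))$. Finally, all $n_1\in\M$ with $x(m)\in B(n_1,\delta)$ belong to $\St(n)$. This proves our claim about $m$.

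By (b), the children of $n$ and the members of their stars have centres in $B(n,2\delta)$. By Lemma \ref{window}(b), so do the nodes of $\M'$ that have positive weight at a point of $B(n,\delta)$. This proves (d).
\end{proof}

\section{A Markov partition}

\subsection{Cones}

Put $\M_{k+1}=\M_k'$ and $p_k=p_{\M_k}$. The disjoint union of the $\M_k$ is a forest, whose nodes of \emph{level} $k$ are those of $\M_k$. We have $p_0(x)=o$ for all $x$. By Proposition \ref{refine}(a) and Lemma \ref{geo}(a),
\begin{equation}\label{drift}
d(p_k(x),F_{kt}(o,x))\le kE .
\end{equation}
For $\omega\in\Omega$, put $\varphi_k(\omega)=\|\omega\|_{p_k(\pi(\omega))}$. Let $R=2e^E\|H\|$ and $\lambda=e^{E-t}\le1/4$. Lemma \ref{geo}(c) and Proposition \ref{refine}(a) give $\varphi_{k+1}\le R/2+\lambda\varphi_k$, and hence
\begin{equation}\label{lagr}
\varphi_k(\omega)\le 2R/3+\lambda^k\|\omega\|_o .
\end{equation}
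So the sets $\Omega_k=\{\omega:\varphi_k(\omega)\le R\}$ increase with $k$ and exhaust $\Omega$. This is our analogue of Lagrange's theorem. Each $\Omega_k$ is finite by Lemma \ref{flat}, since $p_k(Y)$ is compact.

We \emph{attach} each $\omega\in\Omega_{k+1}\setminus\Omega_k$ to the node $\sel\{n\in\M_k:\pi(\omega)\in B(n,\delta)\}$ of level $k$. The \emph{cone} $\Omega(n)$ is the set of elements attached to $n$ or to one of its descendants. Then
\begin{equation}\label{part}
\Omega=\Omega_k\sqcup\bigsqcup_{n\in\M_k}\Omega(n)\qquad(k\ge0).
\end{equation}

\begin{prop}\label{cones}
\begin{enumerate}
\item[(a)] Let $n,m$ be nodes of the forest, of any levels. If $g\in\Gamma_0$ maps $(n,\St(n))$ to $(m,\St(m))$, then $g\Omega(n)=\Omega(m)$.
\item[(b)] If $n\in\M_k$ and $\omega\in\Omega(n)$, then $\pi(\omega)\in B(n,r)$ and $\|\omega\|_o\ge\frac R3e^{9Ek}$. The $d_o$-diameter of $B(n,r)$ is at most $2re^{-7Ek}$.
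\item[(c)] There are $\omega_*\in\Omega$ and a finite set $\mathcal N$ of nodes, containing every type that occurs in the forest, such that $\omega_*\in\Omega(n)$ for all $n\in\mathcal N$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The set attached to $n\in\M_k$ depends only on $\St(n)$ and on the restrictions of $p_k$ and $p_{k+1}$ to $B(n,\delta)$. By Proposition \ref{refine}(d) and equivariance, $g$ maps it to the set attached to $m$. Also $g$ maps the children of $n$, with their stars, to those of $m$. Now use induction on the generation.

(b) The first and last assertions follow by iterating Proposition \ref{refine}(b). The second follows from (\ref{lagr}), since $\varphi_k(\omega)>R$. In both estimates we use $t\ge10E$.

(c) The permutation $y\mapsto y^+$ is cyclic. By Proposition \ref{refine}(c), every node therefore has descendants of the types of all nodes of $\M_0$. By Proposition \ref{refine}(d), it then has descendants of all types that occur in the forest. As $\Omega$ is infinite, some cone is non-empty, so by (a) all cones are. Take for $\mathcal N$ a descending chain which visits all types, and choose $\omega_*$ in the cone of its last node.
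\end{proof}

\subsection{Letters}

Let $T$ be the stabiliser of $\omega_*$ in $\Gamma$, and give it a reduction system by Lemma \ref{poly}. For $\gamma\in\Gamma$, put
\[\Phi(\gamma)=\|\gamma\omega_*\|_o,\qquad x_\gamma=\pi(\gamma\omega_*).\]
Note that $\Phi(g^{-1}\gamma)=\|\gamma\omega_*\|_{go}$. By Lemma \ref{flat}, $\Phi$ takes only finitely many values below any bound.

Fix a finite symmetric generating set of $\Gamma$. Let $\Omega'$ be the set of images of $\omega_*$ under its elements, with $\omega_*$ itself removed. For each $\omega\in\Omega'$, fix an element of $\Gamma$ sending $\omega_*$ to $\omega$. These elements and the letters of $T$ are the \emph{short letters}. They generate $\Gamma$ as a monoid.

Now let $\ell$ be a large integer. It must exceed the levels of the nodes in $\mathcal N$ and satisfy $\Omega_\ell\supset\Omega'\cup\{\omega_*\}$; finitely many further lower bounds will appear below. The symbol $c$ denotes positive constants that are \emph{independent of $\ell$} and may change from line to line. We define the alphabet $S$, and a \emph{piece} $C_a\subset\Gamma$ for each $a\in S$.

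\begin{enumerate}
\item \emph{$T$-letters.} These are the letters of $T$. The piece $C_a$ consists of the elements of $T$ whose normal word begins with $a$.
\item \emph{Coset letters.} For each $\omega\in\Omega_\ell\setminus\{\omega_*\}$ there is one letter $a$, with $a\omega_*=\omega$ and $C_a=aT$. If $\omega\in\Omega'$, it is the short letter chosen above. Otherwise, take $n=(g,y)\in\M_\ell$ with $\pi(\omega)\in B(n,\delta)$. By (\ref{near}) we have $\|g^{-1}\omega\|_o\le e^ER$, so $g^{-1}\omega$ lies in a finite subset of $\Omega$ that is independent of $\ell$. We can therefore choose $a$ with $d(ao,p(n))\le c$.
\item \emph{Cone letters.} For each $n\in\M_\ell$, choose $n^*\in\mathcal N$ of the same type. Choose $a\in\Gamma$ whose image lies in $\Gamma_0$ and maps $(n^*,\St(n^*))$ to $(n,\St(n))$. Put $C_a=\{\gamma:\gamma\omega_*\in\Omega(n)\}$. Here $d(ao,p(n))=d(o,p(n^*))\le c$.
\end{enumerate}
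Letters that are not short are called \emph{long}. We also put $C_1=\{1\}$.

\begin{lemma}\label{markov}
The pieces $C_a$, $a\in S\cup\{1\}$, partition $\Gamma$. For each $a\in S$, the set $a^{-1}C_a$ is a union of pieces and contains $1$. It contains $T$ unless $a$ is a $T$-letter.
\end{lemma}
\begin{proof}
The first assertion follows from (\ref{part}). The others are clear for coset letters, and for $T$-letters they follow from Definition \ref{red}. For a cone letter, Proposition \ref{cones}(a) gives $a^{-1}C_a=\{\gamma:\gamma\omega_*\in\Omega(n^*)\}$. The cone $\Omega(n^*)$ is the union of some cones of level $\ell$ and a subset of $\Omega_\ell$. It contains $\omega_*$ by Proposition \ref{cones}(c).
\end{proof}

In particular $a\in C_a$, so the letters are distinct elements of $\Gamma$.

Put $f(\gamma)=F_{\ell t}(o,x_\gamma)$. From (\ref{near}), (\ref{drift}) and the choice of the letters, we get
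\begin{equation}\label{long}
d(ao,f(\gamma))\le E\ell+c\qquad(a\text{ long},\ \gamma\in C_a).
\end{equation}
By (\ref{dist}) and Lemma \ref{geo}(c),
\begin{equation}\label{drop}
\Phi(g^{-1}\gamma)\le e^{5E\ell}\bigl(\|H\|+e^{-10E\ell}\Phi(\gamma)\bigr)\qquad\text{if }d(go,f(\gamma))\le5E\ell .
\end{equation}
Call $\gamma$ \emph{large} if $\Phi(\gamma)\ge e^{8E\ell}$. Say that $g$ is \emph{close} to $\gamma$ if $d(go,f(\gamma))\le4E\ell$.

\begin{lemma}\label{large}
For $\ell$ large enough, the following hold.
\begin{enumerate}
\item[(a)] If $b$ is a cone letter, $\beta\in C_b$ and $s$ is a short letter, then $\beta$ and $s\beta$ are large, and $b$ is close to $\beta$.
\item[(b)] Every large element lies in the piece of a long letter.
\item[(c)] If $\gamma$ is large and $g$ is close to $\gamma$, then $\Phi(g^{-1}\gamma)\le e^{-2E\ell}\Phi(\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
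Part (a) follows from Proposition \ref{cones}(b), (\ref{dist}) and (\ref{long}). Part (b) holds because $\Phi\le c$ on $C_1$ and on the pieces of short letters. Part (c) follows from (\ref{drop}).
\end{proof}

Declare $(a,b)\in S\times S$ \emph{forbidden} unless $C_b\subset a^{-1}C_a$. For $T$-letters this agrees with the system of $T$.

\begin{prop}\label{nf}
Every $\gamma\in\Gamma$ is the value of exactly one normal word $\NF(\gamma)$. If $\gamma\in C_a$ with $a\in S$, this word begins with $a$. It consists of at most $c+c\log(1+\Phi(\gamma))$ cone letters, then at most one coset letter, then a normal word of $T$.
\end{prop}
\begin{proof}
By induction on the length, the value of a normal word beginning with $a$ lies in $C_a$. So the value determines the first letter, and only the empty word has value $1$. Uniqueness follows.

For existence, let $\gamma\in C_a$, write down $a$, and continue with $a^{-1}\gamma$. By Lemma \ref{markov}, consecutive letters never form a forbidden pair. By Lemma \ref{large}, each cone letter divides $\Phi$ by at least $e^{2E\ell}$, while $\Phi\ge\|H\|$ always. So, after at most the stated number of cone letters, we reach either $T$ or the piece of a coset letter. In the second case, one more step leads into $T$.
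\end{proof}

\section{Solving the word problem}

It remains to define $\rho(a,b)$. Because of the drift in (\ref{drift}), we cannot expect $a$ and a bounded prefix of $\NF(\beta)$ to determine the first letter of $\NF(a\beta)$. The rules will therefore try the possible first letters one after another.

For every $g\in\Gamma$, fix a word $u(g)$ in the short letters, with value $g$, whose prefixes send $o$ to within distance $c$ of the segment $[o,go]$. To obtain it, follow the segment by points of the orbit $\Gamma o$ at bounded distances. The transitions lie in a fixed finite set modulo the kernel of $\Gamma\to G$, and this kernel is finitely generated and fixes $o$. Write each element of the finite set, and each generator of the kernel or its inverse, as a fixed word in the short letters.

Fix a cyclic order on $S\cup\{1\}$. For a forbidden pair $(a,b)$, define the rule as follows.
\begin{enumerate}
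\item[(R1)] If $b$ is not a cone letter, then $\rho(a,b)=\NF(ab)$.
\item[(R2)] If $b$ is a cone letter, let $a'$ be the first element after $a$ in the cyclic order such that $C_{a'}$ meets $aC_b$. Then $\rho(a,b)=a'\,u(a'^{-1}ab)$, where $a'$ is omitted if it equals $1$.
\end{enumerate}

Call a pair $(a,\beta)\in S\times\Gamma$ \emph{good} if rightmost reduction takes $a\NF(\beta)$ to $\NF(a\beta)$. Prefixing a word does not affect the steps of its rightmost reduction, until it has become normal. So it suffices to prove that all pairs are good.

\begin{lemma}\label{base}
The pair $(a,\beta)$ is good if $a\beta\in C_a$, or if $\NF(\beta)$ does not begin with a cone letter.
\end{lemma}
\begin{proof}
If $a\beta\in C_a$, then $a\NF(\beta)$ is already normal. If $\beta\in T$, then either we are in this case, or $a$ is a $T$-letter and the reduction takes place in the system of $T$.

There remains the case $\NF(\beta)=b\tau$, where $b$ is a coset letter, $\tau$ is a word in $T$-letters, and $(a,b)$ is forbidden. Write $\NF(ab)=w\tau'$, where $w$ has no $T$-letters and $\tau'$ has only $T$-letters. Rule (R1) produces $w\tau'\tau$. The suffix $\tau'\tau$ then reduces to a normal word of $T$. The whole word is now normal, because by Lemma \ref{markov} the last letter of $w$ may be followed by any $T$-letter.
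\end{proof}

Consider any pair $(a,\beta)$, and put $\gamma=a\beta$ and $a_0=a$. Suppose that $a_j$ has been defined. We stop if $a_j=1$, or if Lemma \ref{base} applies to $(a_j,a_j^{-1}\gamma)$. Otherwise $\NF(a_j^{-1}\gamma)$ begins with a cone letter $b_j$, and $(a_j,b_j)$ is forbidden. Let $a_{j+1}$ be the element $a'$ given by (R2). One step of rightmost reduction is then
\begin{equation}\label{step}
a_j\NF(a_j^{-1}\gamma)\ \longrightarrow\ a_{j+1}\,s_1\cdots s_m\,\NF((a_jb_j)^{-1}\gamma),
\end{equation}
where $s_1\cdots s_m=u(a_{j+1}^{-1}a_jb_j)$. We call the pairs
\[\bigl(s_i,\ (a_{j+1}s_1\cdots s_i)^{-1}\gamma\bigr),\qquad1\le i\le m,\]
for all $j$ that occur, the \emph{auxiliary pairs} of $(a,\beta)$. Their first entries are short letters.

\begin{lemma}\label{search}
If all auxiliary pairs of $(a,\beta)$ are good, then so is $(a,\beta)$.
\end{lemma}
\begin{proof}
Let $a_*\in S\cup\{1\}$ be the element with $\gamma\in C_{a_*}$. At every step $\gamma\in a_jC_{b_j}$, so $C_{a_*}$ meets $a_jC_{b_j}$. Hence the sequence $(a_j)$ advances in the cyclic order without ever passing $a_*$, and it stops at $a_*$ at the latest. By hypothesis, the right-hand side of (\ref{step}) reduces to $a_{j+1}\NF(a_{j+1}^{-1}\gamma)$. When the sequence stops, either this word is $\NF(\gamma)$ or Lemma \ref{base} finishes the reduction.
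\end{proof}

The point of the next lemma is that every letter tried during the search is nearly correct.

\begin{lemma}\label{descent}
For $\ell$ large enough, the following holds. If $a$ is a short letter, then every auxiliary pair $(s,\beta')$ of $(a,\beta)$ satisfies $\Phi(\beta')<\Phi(\beta)$.
\end{lemma}
\begin{proof}
We may assume that $b_0$ is defined. Then $\beta\in C_{b_0}$, and $\gamma$ is large by Lemma \ref{large}(a). We claim that every $a_{j+1}$ is close to $\gamma$. By (R2) we can choose $\gamma'\in C_{a_{j+1}}\cap a_jC_{b_j}$.

First let $j=0$. The element $\gamma'$ is large by Lemma \ref{large}(a), so $a_1$ is a long letter. By equivariance, $af(\beta)=F_{\ell t}(ao,x_\gamma)$. By Lemma \ref{geo}(a), this point is within $d(ao,o)\le c$ of $f(\gamma)$. Together with (\ref{long}), this gives $d(ab_0o,f(\gamma))\le E\ell+c$. The same bound holds for $\gamma'$. Applying (\ref{long}) to $\gamma'\in C_{a_1}$, we obtain
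\[d(a_1o,f(\gamma))\le3E\ell+c\le4E\ell .\]

Now let $j\ge1$, and assume that $a_j$ is close to $\gamma$. Both $a_j^{-1}\gamma$ and $a_j^{-1}\gamma'$ lie in $C_{b_j}$. By Proposition \ref{cones}(b) we have $d_{a_jo}(x_\gamma,x_{\gamma'})\le2re^{-7E\ell}$, and therefore
\[d_{f(\gamma)}(x_\gamma,x_{\gamma'})\le2re^{-3E\ell}\le r_0 .\]
Lemma \ref{geo}(b) gives $d(f(\gamma),f(\gamma'))\le\kappa$. In particular $d(a_jo,f(\gamma'))\le5E\ell$. Since $a_j^{-1}\gamma'$ is large, (\ref{drop}) yields
\[\Phi(\gamma')\ge e^{10E\ell}\bigl(e^{3E\ell}-\|H\|\bigr).\]
So $\gamma'$ is large and $a_{j+1}$ is long. By (\ref{long}),
\[d(a_{j+1}o,f(\gamma))\le E\ell+c+\kappa\le4E\ell .\]
This proves the claim. Note that the errors do not accumulate with $j$.

We have $\Phi(\gamma)\le c\,\Phi(\beta)$, because $a$ is short. The claim and Lemma \ref{large}(c) give
\[\Phi(a_{j+1}^{-1}\gamma)\le ce^{-2E\ell}\Phi(\beta).\]
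In particular $\Phi(a_j^{-1}\gamma)\le c\,\Phi(\beta)$ for all $j\ge0$. Lemma \ref{large}(a),(c), applied to $a_j^{-1}\gamma\in C_{b_j}$, then gives
\[\Phi((a_jb_j)^{-1}\gamma)\le ce^{-2E\ell}\Phi(\beta).\]
These two quantities are the values of $p\mapsto\|\gamma\omega_*\|_p$ at the ends of the segment $[a_{j+1}o,\,a_jb_jo]$. By the convexity in Lemma \ref{geo}(c), the same bound holds on the whole segment. The points $a_{j+1}s_1\cdots s_i\,o$ lie within distance $c$ of it. By (\ref{dist}), every auxiliary pair therefore satisfies $\Phi(\beta')\le ce^{-2E\ell}\Phi(\beta)$, which is less than $\Phi(\beta)$ for large $\ell$.
\end{proof}

\begin{theorem}\label{main}
Let $\g$ be a real semisimple Lie algebra without compact factors. Let $\Gamma$ be a group with a virtually polycyclic normal subgroup whose quotient is a cocompact lattice in $\Aut(\g)$. Then $\Gamma$ has a reduction system. In particular, it has a regular, subword-closed language of unique normal forms, and it is autostackable.

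If moreover $\Gamma$ acts properly and cocompactly by isometries on a proper $\mathrm{CAT}(0)$ space, the normal words can be taken to be uniform quasi-geodesics.
\end{theorem}
\begin{proof}
If $\g=0$, put $T=\Gamma$ and use Lemma \ref{poly}. Otherwise, fix $\ell$ large enough for all of the above. Proposition \ref{nf} gives the first condition of Definition \ref{red}. The values of $\Phi$ form a well-ordered set, so Lemmas \ref{search} and \ref{descent} show, by induction on $\Phi(\beta)$, that $(a,\beta)$ is good whenever $a$ is short. Thus all auxiliary pairs are good, and by Lemma \ref{search} all pairs are good. This is the second condition. Autostackability follows from Lemma \ref{auto}.

In a $\mathrm{CAT}(0)$ group, virtually solvable subgroups are virtually abelian and undistorted \cite[II.7 and III.$\Gamma$.4]{BH}. This applies to $T$. Let $|\gamma|$ denote word length. By (\ref{dist}) we have $\log\Phi(\gamma)\le O(1+|\gamma|)$, so $\NF(\gamma)$ has $O(1+|\gamma|)$ letters that are not $T$-letters. The remaining element of $T$ then has length $O(1+|\gamma|)$ in $\Gamma$, and hence in $T$. By Lemma \ref{poly}, the whole word has length $O(1+|\gamma|)$. Since every subword of a normal word is normal, the normal words are uniform quasi-geodesics.
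\end{proof}

\section{Examples}\label{ex}

\subsection{Lattices in Lie groups}

\begin{corollary}\label{lie}
Every cocompact lattice $\Gamma$ in a Lie group $L$ with finitely many components has a reduction system, and is autostackable.
\end{corollary}
\begin{proof}
Let $\g$ be the quotient of the Lie algebra of $L$ by its radical and the compact simple factors. The homomorphism $L\to\Aut(\g)$ has an open image of finite index and an amenable kernel. By the theorems of Auslander and Wang, the image of $\Gamma$ is discrete; see \cite[Ch.~VIII]{Rag} or \cite{BQ}. It is therefore a cocompact lattice. The kernel of $\Gamma\to\Aut(\g)$ is a discrete amenable subgroup of $L$. It is virtually solvable, by the Tits alternative applied to the adjoint representation, and discrete solvable subgroups of connected Lie groups are polycyclic \cite[Ch.~III]{Rag}. So Theorem \ref{main} applies.
\end{proof}

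This covers the fundamental group of every closed locally homogeneous Riemannian manifold, since the isometry group of the universal cover has finitely many components. It extends to all dimensions the result of \cite{BHH} on closed geometric $3$-manifolds. For closed locally symmetric spaces of non-positive curvature, the normal words are also quasi-geodesics.

\subsection{Units of division algebras}

\begin{corollary}
Let $\Lambda$ be an order in a finite-dimensional division algebra $A$ over $\mathbb Q$. Then $\Lambda^\times$ has a reduction system whose normal words are uniform quasi-geodesics.
\end{corollary}
\begin{proof}
By Hey's theorem (see \cite{Kle}), $\Lambda^\times$ is a cocompact lattice in the group of elements of $A\otimes\mathbb R$ whose norm over $\mathbb R$ is $\pm1$. This is a real reductive group with finitely many components. It acts properly and cocompactly on its symmetric space, which is the slice of determinant one in Vorono\"{\i}'s cone of positive forms and is $\mathrm{CAT}(0)$. Apply Theorem \ref{main} as in Corollary \ref{lie}.
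\end{proof}

\subsection{Algebras of index 3}

Let $A$ have centre $\mathbb Q$ and index $3$, as in \cite[\S6.4]{BCNS}. Then $X=\mathrm{SL}_3(\mathbb R)/\mathrm{SO}(3)$, and $Y$ is the manifold of complete flags in $\mathbb R^3$. The group $T\cong\{\pm1\}\times\mathbb Z^2$ is the unit group of an order in a totally real cubic subfield of $A$. Every unit $\gamma$ of $\Lambda$ has a unique expression
\[\gamma=\pm\,a_1\cdots a_k\,\varepsilon_1^{e_1}\varepsilon_2^{e_2}.\]
Here $\varepsilon_1,\varepsilon_2$ are fundamental units of that order, and $a_1,\dots,a_k$ is a path, possibly empty, in a fixed finite directed graph whose vertices are units. The path is a continued fraction expansion of the flag $x_\gamma$.

\section{Computing normal forms}

We have not bounded the number of rewriting steps by a polynomial. When $\gamma$ is given as a matrix, however, the forest leads to $\NF(\gamma)$ directly.

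Put $\omega=\gamma\omega_*$. If $\omega\in\Omega_\ell$, a finite table gives the coset letter, if there is one. Otherwise descend from $\M_0$. At each level, keep the children $n$ of the current nodes for which $\pi(\omega)\in B(n,2\delta)$, and discard those for which $\pi(\omega)\notin B(n,r)$; the others may be treated either way. This test needs only a fixed precision, and by (M2) the number of nodes kept is bounded. For each kept node $n=(g,y)$, store its type and $g^{-1}\omega$. By Proposition \ref{refine}(d), finite tables give the children of $n$ and tell whether $\omega$ is attached to $n$.

The node to which $\omega$ is attached is never discarded, and neither are its ancestors. By (\ref{lagr}), we find it within $O(1+|\gamma|)$ levels. The path leading to it passes through a node $n\in\M_\ell$, which gives the first letter $a$. Replacing the part of the path above $n$ by the path to $n^*$ gives the path for $a^{-1}\gamma$, so each further letter costs a bounded amount of work. Altogether, the part of $\NF(\gamma)$ outside $T$ is found with $O(1+|\gamma|)$ multiplications by fixed elements, table look-ups and tests of fixed precision.

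The constants in the construction are very large, and it has not been implemented.

\end{document}
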